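\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem{nota}[defi]{Notation}
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\NCirr}{\mathrm{NC}^{\mathrm{irr}}}
\newcommand{\cf}[2]{\mathbin{{}_{#1}{\circledast}_{#2}}}
\newcommand{\cc}[2]{\mathbin{{}_{#1}{\boxplus}_{#2}}}

\title[Natural products of several states]{Natural products of several states:\\ classification, and cumulants via shuffle algebra}
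\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all natural products, in the sense of Muraki, for algebras carrying a finite or countable family of linear functionals. Each component of such a product is either a tensor product or a component of Hasebe's three-state product. Hence nothing new appears beyond three states, and there are $5,33,260,2341,\ldots$ natural products of $1,2,3,4,\ldots$ functionals. The same list classifies the positive universal products. We also extend the shuffle-algebraic description of conditionally monotone convolution and cumulants, due to Celestino and Ebrahimi-Fard, to every non-tensor component of every natural product.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A notion of independence in non-commutative probability is a rule that computes mixed moments from marginal ones. Building on work of Speicher \cite{Spe} and of Ben Ghorbal and Sch\"urmann \cite{BGS}, Muraki \cite{Mur1} proved that exactly five such rules are universal, associative and normalized. These \emph{natural products} are the tensor, free, Boolean, monotone and anti-monotone products.

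More rules become available when the algebras carry several states. For two states there are the \emph{conditionally free} (c-free) product of Bo\.zejko, Leinert and Speicher \cite{BS,BLS} and the \emph{conditionally monotone} (c-monotone) product of Hasebe \cite{Has1}. Hasebe also found an associative product of three states, called indented or \emph{$\alpha$-free}, which contains both \cite{Has2}. One may ask whether this sequence of generalizations continues with four or more states, and whether it has missed anything with two or three.

Manzel and Sch\"urmann \cite{MS} developed the general theory of universal products with $d$ functionals and $m$ faces, and recorded their classification as an open problem. For one functional and one face, the normalization axiom was relaxed in \cite{GL} and replaced by positivity in \cite{Mur2}. For one functional and two faces, partial classifications were obtained in \cite{GHU,GV}, and continuous families occur there. We know of no earlier classification with $d\geq2$ functionals.

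A second line of work, begun by Ebrahimi-Fard and Patras \cite{EFP1,EFP2,EFP3,EFP4}, encodes moments as characters of a Hopf algebra and cumulants as infinitesimal characters. Celestino and Ebrahimi-Fard \cite{CEF} brought c-monotone independence into this framework. They expressed its convolution through the shuffle adjoint action, and they proved that the c-monotone cumulants $\PP$ of a pair $(\varphi,\psi)$ satisfy
\begin{equation}
\label{eq:CEF}
\beta=W_{\rho'}(\PP),\qquad \K=W_{-\rho'}(\PP).
\end{equation}
Here $\beta$ denotes the Boolean cumulants of $\varphi$, $\rho'$ the monotone cumulants of $\psi$, and $\K$ the c-free cumulants of the pair. The operator $W_{\rho'}$ is a linear version of the inverse pre-Lie Magnus expansion. A related approach to the multiplicative c-free and c-monotone convolutions is due to Gilliers \cite{Gil}.

\subsection*{Contributions of the paper}

We pass from the c-monotone product to all natural products of families $(\varphi^k)_{k\in I}$, with $I$ finite or countable. The main result, Theorem~\ref{thm:main}, classifies them. Every component has one of the two forms
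\[
(\varphi_1\odot\varphi_2)^k=\varphi_1^k\otimes\varphi_2^k
\qquad\text{or}\qquad
(\varphi_1\odot\varphi_2)^k=\varphi_1^k\cf{\varphi_1^{\ell(k)}}{\varphi_2^{r(k)}}\varphi_2^k,
\]
where $\circledast$ is the c-free product and $\ell,r:I\to I\cup\{0\}$, with $\varphi^0=0$. We determine exactly which maps $\ell,r$ occur. In the second case the triple $(\varphi^k,\varphi^{r(k)},\varphi^{\ell(k)})$ is multiplied by Hasebe's rule, so the sequence of generalizations stops at three states. Neither symmetry nor positivity is assumed; in fact positivity turns out to be equivalent to normalization (Corollary~\ref{cor:positive}). Muraki's theorem is used as an ingredient of the proof.

We then extend the main results of \cite{CEF} to all components of the second kind. Let $\Phi,\Psi,\Lambda$ be the characters of the above triple. Theorem~\ref{thm:conv} identifies the convolution of such triples with a semidirect product, in which $\Psi*\Lambda^{*-1}$ is multiplied monotonically. Theorem~\ref{thm:cum} shows that the cumulants of the $k$-th component satisfy
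\[
\K(\Phi,\Lambda)=W_{\gamma}(\PP),\qquad \K(\Phi,\Psi)=W_{-\gamma}(\PP),\qquad \gamma=\log^*(\Psi*\Lambda^{*-1}).
\]
The identities \eqref{eq:CEF} are the case $\ell(k)=0$. Explicit formulas in terms of non-crossing partitions follow in Theorem~\ref{thm:comb}. Products with several faces are not treated here.

\subsection*{Organization of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:shuffle} collect the known facts that we need about natural products and about the shuffle algebra. Section~\ref{sec:conv} deals with the three-state convolution. In Section~\ref{sec:bilinear} we show that a natural product is determined by its bilinear part, and in Section~\ref{sec:class} we compute this part and obtain the classification. Cumulants are the subject of Section~\ref{sec:cum}.

\section{Natural products and cumulants}
\label{sec:prelim}

\subsection{Partitions and lists}

Let $\NC(n)$ be the set of non-crossing partitions of $[n]=\{1,\ldots,n\}$. The blocks of $\pi\in\NC(n)$ are partially ordered by nesting: $B<B'$ if $\min B<\min B'$ and $\max B'<\max B$. Minimal blocks are \emph{outer}, and the others are \emph{inner}. We write $\NCirr(n)$ for the set of partitions having a single outer block, which is always denoted by $\pi_1$. The tree factorial of $\pi$ is $t(\pi)!=\prod_{B\in\pi}\#\{B'\in\pi:B'\geq B\}$.

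Let $o_\pi(N)$ be the number of strictly increasing maps from the poset $\pi$ to $[N]$. Then $o_\pi(N)=\sum_j\omega_j(\pi)\binom Nj$, where $\omega_j(\pi)$ counts the strictly increasing surjections onto $[j]$. The coefficient of $N$ in this polynomial is
\[
\omega(\pi)=\sum_{j\geq1}\frac{(-1)^{j-1}}{j}\,\omega_j(\pi),
\]
which is the coefficient appearing in \cite{CEFPP,CEF}.

A \emph{list} is a non-empty sequence $u=(j_1,\ldots,j_m)$ of distinct elements of $[n]$, not necessarily increasing. Given $a_1,\ldots,a_n$, we put $a_u=a_{j_1}\cdots a_{j_m}$. A \emph{partition into lists} is a partition of $[n]$ together with an arrangement of each block as a list.

\subsection{Natural products}

Algebras are complex and associative, and need not be unital. Their free product, without identification of units, is $\A_1\sqcup\A_2$. It is spanned by the \emph{alternating words}, whose letters lie alternately in $\A_1$ and in $\A_2$.

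Fix a non-empty finite or countable set $I$ with $0\notin I$. Let $C=\CC^I$, with the pointwise product and unit $1$. A family $(\varphi^k)_{k\in I}$ of linear functionals on $\A$ is the same as a linear map $\varphi:\A\to C$. Upper indices in $I\cup\{0\}$ denote coordinates, with the convention that $p^0=0$ for $p\in C$. Thus $\varphi^0=0$.

\begin{defi}[\cite{Mur1,MS}]
\label{def:natural}
A \emph{universal product} over $I$ assigns to any linear maps $\varphi_i:\A_i\to C$, $i=1,2$, a linear map $\varphi_1\odot\varphi_2:\A_1\sqcup\A_2\to C$ such that:
\begin{enumerate}[label=(N\arabic*)]
\item $(\varphi_1\circ j_1)\odot(\varphi_2\circ j_2)=(\varphi_1\odot\varphi_2)\circ(j_1\sqcup j_2)$ for all algebra morphisms $j_i:\mathcal B_i\to\A_i$;
\item $(\varphi_1\odot\varphi_2)\odot\varphi_3=\varphi_1\odot(\varphi_2\odot\varphi_3)$;
\item $\varphi_1\odot\varphi_2$ restricts to $\varphi_i$ on $\A_i$.
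\end{enumerate}
It is a \emph{natural product} if, in addition,
\begin{enumerate}[label=(N\arabic*),start=4]
\item $(\varphi_1\odot\varphi_2)(ab)=(\varphi_1\odot\varphi_2)(ba)=\varphi_1(a)\varphi_2(b)$ for $a\in\A_1$ and $b\in\A_2$.
\end{enumerate}
\end{defi}

The \emph{opposite} $(\varphi_1,\varphi_2)\mapsto\varphi_2\odot\varphi_1$ of a natural product is again natural.

\begin{theo}[Muraki \cite{Mur1}]
\label{thm:muraki}
If $I$ has one element, the natural products are the tensor, free, Boolean, monotone and anti-monotone products.
\end{theo}

On a word whose letters from $\A_1$ are $a_1,a_2,\ldots$ and whose letters from $\A_2$ are $b_1,b_2,\ldots$, in this order, the tensor product $\varphi_1\otimes\varphi_2$ takes the value $\varphi_1(a_1a_2\cdots)\varphi_2(b_1b_2\cdots)$. The other four products are recalled below.

We define cumulants as Hasebe and Saigo do \cite{HS}; see \cite{Has2,MS} for several functionals.

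\begin{defi}
\label{def:cum}
Let $\odot$ be a natural product and $\varphi:\A\to C$ a linear map. For $a\in\A$, let $N.a$ be the sum of the $N$ copies of $a$ in $\A^{\sqcup N}$. The \emph{cumulant} $c_n^k(a_1,\ldots,a_n)$ is the coefficient of $N$ in the polynomial
\[
N\longmapsto(\varphi^{\odot N})^k\big((N.a_1)\cdots(N.a_n)\big).
\]
\end{defi}

That this function is a polynomial is known, and it will also be seen directly in Section~\ref{sec:cum}.

\subsection{The conditionally free and three-state products}

For functionals $\varphi,\psi$ on $\A$, the \emph{c-free cumulants} $k^{\varphi,\psi}$ are the multilinear functionals defined recursively by
\begin{equation}
\label{eq:cfreeMC}
\varphi(a_1\cdots a_n)=\sum_{\pi\in\NC(n)}\ \prod_{B\text{ outer}}k^{\varphi,\psi}\big((a_j)_{j\in B}\big)\prod_{B\text{ inner}}k^{\psi,\psi}\big((a_j)_{j\in B}\big).
\end{equation}
The $k^{\psi,\psi}$ are the free cumulants of $\psi$, and the $k^{\varphi,0}$ are the Boolean cumulants of $\varphi$.

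Given functionals $\varphi_i,\psi_i$ on $\A_i$, there are unique extensions $\varphi,\psi$ to $\A_1\sqcup\A_2$ for which $k^{\varphi,\psi}$ and $k^{\psi,\psi}$ vanish on all mixed tuples of elements of $\A_1$ and $\A_2$ \cite{BLS}. We call
\[
\varphi=\varphi_1\cf{\psi_1}{\psi_2}\varphi_2
\]
the \emph{c-free product}. It is the restriction of the usual c-free product of the unital extensions to the unitized algebras. The choices $(\psi_1,\psi_2)=(\varphi_1,\varphi_2)$, $(0,0)$, $(0,\varphi_2)$ and $(\varphi_1,0)$ give the free, Boolean, monotone and anti-monotone products, respectively \cite{BLS,Fra}. Since $k^{0,\psi}=0$, we also have
\begin{equation}
\label{eq:zero}
0\cf{\psi_1}{\psi_2}0=0.
\end{equation}

\begin{defi}[\cite{Has2}]
\label{def:alpha}
The \emph{three-state product} of $(\varphi_1,\psi_1,\lambda_1)$ and $(\varphi_2,\psi_2,\lambda_2)$ is
\[
\big(\varphi_1\cf{\lambda_1}{\psi_2}\varphi_2,\ \ \psi_1\cf{\lambda_1}{\psi_2}\psi_2,\ \ \lambda_1\cf{\lambda_1}{\psi_2}\lambda_2\big).
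\]
\end{defi}

Its first two components form the c-free product of pairs when $\lambda_i=\psi_i$, and the c-monotone product when $\lambda_i=0$. Taking $\psi_i=0$ gives the c-anti-monotone product. The last two components always form a product of pairs, called $\beta\gamma$-free in \cite{Has2}.

\section{The shuffle-algebraic framework}
\label{sec:shuffle}

The material of this section comes from \cite{EFP1,EFP2,EFP3,EFP4} and \cite{CEF}.

\subsection{Characters and the adjoint action}

Let $V$ be a vector space and $T_+(V)=\bigoplus_{n\geq1}V^{\otimes n}$. The tensor algebra $H=T(T_+(V))$, whose product is written with bars, is a Hopf algebra for the coproduct given on words $w=v_1\cdots v_n$ by
\[
\Delta(w)=\sum_{S\subseteq[n]}w_S\otimes w_{J_1}|\cdots|w_{J_m}.
\]
Here $J_1,\ldots,J_m$ are the maximal intervals of $[n]\setminus S$, and $w_S$ is the subword indexed by $S$. The convolution product $*$ on $H^*$ has the counit $\epsilon$ as its unit. It splits into half-shuffles $\prec$ and $\succ$, according to whether the first letter goes to the left or to the right tensor factor.

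Let $G$ be the group of characters and $\g$ the Lie algebra of infinitesimal characters. The map $\exp^*:\g\to G$ is a bijection. So is the map $\beta:G\to\g$ defined by $\Phi=\epsilon+\Phi\succ\beta(\Phi)$. The \emph{shuffle adjoint action} $\theta_\Psi(\alpha)=\Psi^{*-1}\succ\alpha\prec\Psi$ is a linear action of $G$ on $\g$, and
\begin{equation}
\label{eq:cocycle}
\theta_{\Phi*\Psi}=\theta_\Psi\theta_\Phi,\qquad \beta(\Phi*\Psi)=\theta_\Psi\beta(\Phi)+\beta(\Psi);
\end{equation}
see \cite[Prop.~5.1]{CEF}. By \cite[Lem.~3.4]{CEF} and the free moment-cumulant formula,
\begin{equation}
\label{eq:theta}
\theta_\Psi(\alpha)(w)=\sum_{\{1,n\}\subseteq S\subseteq[n]}\alpha(w_S)\,\Psi(w_{J_1})\cdots\Psi(w_{J_m}).
\end{equation}

\subsection{Magnus-type operators}

For $\gamma\in\g$ let $D_\gamma(\alpha)=\alpha\prec\gamma-\gamma\succ\alpha$. On any given word, a power series in $D_\gamma$ reduces to a finite sum. In particular, we have mutually inverse linear operators on $\g$,
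\[
W_\gamma=\frac{e^{D_\gamma}-\id}{D_\gamma},\qquad \Omega_\gamma=\frac{D_\gamma}{e^{D_\gamma}-\id}.
\]
By \cite[Thm.~3.7 and Prop.~5.5]{CEF},
\begin{equation}
\label{eq:magnus}
\beta(\exp^*\gamma)=W_\gamma(\gamma),\qquad \theta_{\exp^*\gamma}=e^{D_\gamma}.
\end{equation}
For $\pi\in\NCirr(n)$ put $\langle\alpha,\gamma\rangle_\pi(w)=\alpha(w_{\pi_1})\prod_{B\neq\pi_1}\gamma(w_B)$. Then \cite[Lem.~4.5]{CEF} reads
\begin{equation}
\label{eq:W}
W_\gamma(\alpha)(w)=\sum_{\pi\in\NCirr(n)}\frac1{t(\pi)!}\langle\alpha,\gamma\rangle_\pi(w).
\end{equation}

\subsection{Conditionally free convolution}

A functional $\varphi$ on $\A$ and a linear map $j:V\to\A$ determine a character by $\Phi(v_1\cdots v_n)=\varphi(j(v_1)\cdots j(v_n))$. We call it the character of $\varphi$ \emph{along} $j$. The zero functional has character $\epsilon$. By \cite{EFP4}, the values on words of
\[
\K(\Phi,\Psi):=\theta_\Psi^{-1}\beta(\Phi)
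\]
are the c-free cumulants $k^{\varphi,\psi}$. In particular, $\beta(\Phi)$ gives the Boolean cumulants and $\kappa(\Psi):=\K(\Psi,\Psi)$ gives the free cumulants. The map $\kappa:G\to\g$ is a bijection.

The free convolution $X=\Psi_1\boxplus\Psi_2$ and the c-free convolution $\Phi=\Phi_1\cc{\Psi_1}{\Psi_2}\Phi_2$ are defined by
\begin{equation}
\label{eq:cfreeconv}
\kappa(X)=\kappa(\Psi_1)+\kappa(\Psi_2),\qquad \K(\Phi,X)=\K(\Phi_1,\Psi_1)+\K(\Phi_2,\Psi_2).
\end{equation}
Suppose that $\Phi_i,\Psi_i$ are the characters of $\varphi_i,\psi_i$ along $j_i:V\to\A_i$. Since mixed cumulants vanish, $\Phi$ is then the character of $\varphi_1\cf{\psi_1}{\psi_2}\varphi_2$ along $j_1+j_2$.

\section{Three-state convolution via shuffle algebra}
\label{sec:conv}

In terms of characters, Definition~\ref{def:alpha} becomes the following operation on $G^3$:
\[
(\Phi_1,\Psi_1,\Lambda_1)\leftthreetimes(\Phi_2,\Psi_2,\Lambda_2)
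=\big(\Phi_1\cc{\Lambda_1}{\Psi_2}\Phi_2,\ \Psi_1\cc{\Lambda_1}{\Psi_2}\Psi_2,\ \Lambda_1\cc{\Lambda_1}{\Psi_2}\Lambda_2\big).
\]
A change of coordinates removes the free convolution from this formula. Let $G\ltimes\g^2$ be the group with underlying set $G\times\g^2$ and product $(\Gamma_1,\xi_1)(\Gamma_2,\xi_2)=(\Gamma_1*\Gamma_2,\theta_{\Gamma_2}\xi_1+\xi_2)$, where $\theta$ acts diagonally.

\begin{theo}
\label{thm:conv}
The map
\[
(\Phi,\Psi,\Lambda)\longmapsto\big(\Psi*\Lambda^{*-1},\ \K(\Phi,\Lambda),\ \kappa(\Lambda)\big)
\]
is an isomorphism from $(G^3,\leftthreetimes)$ onto the group $G\ltimes\g^2$.
\end{theo}

\begin{proof}
The map is bijective, since one can solve uniquely for $\Lambda$, then for $\Psi$, and then for $\Phi$.

Let $(\Phi,\Psi,\Lambda)$ be the product of two triples, and put
\[
\Gamma_i=\Psi_i*\Lambda_i^{*-1},\qquad X=\Lambda_1\boxplus\Psi_2,\qquad U_1=\Lambda_1^{*-1}*X,\qquad U_2=\Psi_2^{*-1}*X.
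\]
Applying $\theta_X$ to \eqref{eq:cfreeconv} shows that, for all $Y_1,Y_2\in G$,
\begin{equation}
\label{eq:subord}
\beta\big(Y_1\cc{\Lambda_1}{\Psi_2}Y_2\big)=\theta_{U_1}\beta(Y_1)+\theta_{U_2}\beta(Y_2).
\end{equation}
In particular $\beta(X)=\theta_{U_1}\beta(\Lambda_1)+\theta_{U_2}\beta(\Psi_2)$. We compare this with \eqref{eq:cocycle} for the factorizations $X=\Lambda_1*U_1=\Psi_2*U_2$, and find
\[
\beta(U_1)=\theta_{U_2}\beta(\Psi_2),\qquad \beta(U_2)=\theta_{U_1}\beta(\Lambda_1).
\]
Now \eqref{eq:subord} gives $\beta(\Psi)=\theta_{U_1}\beta(\Psi_1)+\beta(U_1)$ and $\beta(\Lambda)=\theta_{U_2}\beta(\Lambda_2)+\beta(U_2)$. By \eqref{eq:cocycle}, this means that
\[
\Psi=\Psi_1*U_1=\Gamma_1*X,\qquad \Lambda=\Lambda_2*U_2=\Gamma_2^{*-1}*X.
\]
Hence $\Psi*\Lambda^{*-1}=\Gamma_1*\Gamma_2$ and $\theta_\Lambda^{-1}\theta_X=\theta_{\Gamma_2}$. Since $\theta_{\Gamma_2}\theta_{\Psi_2}^{-1}=\theta_{\Lambda_2}^{-1}$, we obtain
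\[
\K(\Phi,\Lambda)=\theta_{\Gamma_2}\big(\K(\Phi_1,\Lambda_1)+\K(\Phi_2,\Psi_2)\big)
=\theta_{\Gamma_2}\K(\Phi_1,\Lambda_1)+\K(\Phi_2,\Lambda_2).
\]
The identity for $\kappa(\Lambda)$ is the special case $\Phi_i=\Lambda_i$.
\end{proof}

\begin{rem}
\label{rem:assoc}
i) For $\Lambda_i=\epsilon$, the theorem is the description of c-monotone convolution in \cite[Thm.~5.4]{CEF}. The characters $U_i$ are the subordination convolutions of \cite{Len,EFP3}. Three-state convolutions of one-variable distributions go back to \cite{Has2}.

ii) Take $V=\A_1\oplus\A_2\oplus\A_3$ and characters along the projections $V\to\A_i$. Associativity of $\leftthreetimes$ then gives back Hasebe's theorem \cite{Has2} that the three-state product is associative.
\end{rem}

\section{The bilinear part of a natural product}
\label{sec:bilinear}

We now turn to arbitrary products. Throughout this section, $\odot$ is a universal product over $I$.

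\subsection{Universal coefficients}

For finite $I$, the next lemma is contained in \cite[Thm.~4.2]{MS}, which extends \cite{BGS}. We give a proof that covers infinite $I$ as well. A list $u$ is \emph{monochromatic} for a colouring $\chi:[n]\to\{1,2\}$ if $\chi$ takes a single value $\chi(u)$ on it.

\begin{lemma}
\label{lem:coeff}
Let $\chi:[n]\to\{1,2\}$. There are unique multilinear maps $M_{\chi,\pi}:C^\pi\to C$, indexed by the partitions $\pi$ of $[n]$ into monochromatic lists, such that
\begin{equation}
\label{eq:coeff}
(\varphi_1\odot\varphi_2)(a_1\cdots a_n)=\sum_\pi M_{\chi,\pi}\big((\varphi_{\chi(u)}(a_u))_{u\in\pi}\big)
\end{equation}
for all $\A_i$, all $\varphi_i$ and all $a_j\in\A_{\chi(j)}$. Moreover, $M_{\chi,\pi}=0$ if two consecutive integers of the same colour lie in different lists of $\pi$.
\end{lemma}

\begin{proof}
By (N1), we may assume that the $a_j$ freely generate $\A_1$ and $\A_2$. The left-hand side is then a function $F(t)$ of the moments $t_u\in C$. These are arbitrary, and $u$ ranges over the monochromatic words, with repetitions allowed.

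Fix $j$, and write $t=(t_0,v,s)$ according to whether $a_j$ occurs in $u$ zero times, once, or more often. Take two new free generators $a_j',a_j''$ of the same colour as $a_j$. For arbitrary $v',v'',s',s'',s$, we can choose moments on the enlarged algebras whose pullbacks under $a_j\mapsto a'_j$, $a_j\mapsto a''_j$ and $a_j\mapsto a'_j+a''_j$ are $(t_0,v',s')$, $(t_0,v'',s'')$ and $(t_0,v'+v'',s)$. Indeed, the values on words containing both new generators can be used to adjust $s$. By (N1) and linearity of $\varphi_1\odot\varphi_2$,
\[
F(t_0,v'+v'',s)=F(t_0,v',s')+F(t_0,v'',s'').
\]
So $F$ is independent of $s$ and additive in $v$. Rescaling $a_j$ shows that it is linear in $v$.

It follows that $F$ depends only on the $t_u$ with $u$ a list, and that it is linear in $(t_u)_{u\ni j}$ for each $j$. Hence $F=\sum_{u\ni1}F_u$, where $F_u$ is obtained by setting $t_{u'}=0$ for all other lists $u'$ containing $1$. The function $F_u$ vanishes when $t_u=0$. By linearity for each $j\in u$, it is therefore independent of all $t_{u'}$ with $u'\neq u$ and $u'$ meeting $u$. Repeating this decomposition with the smallest index outside $u$, and so on, gives \eqref{eq:coeff}.

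We recover $M_{\chi,\pi}$ from $F$ by setting $t_u=0$ for $u\notin\pi$, which proves uniqueness. If $\chi(j)=\chi(j+1)$, we may also expand with $a_ja_{j+1}$ regarded as one letter. The last assertion then follows from uniqueness.
\end{proof}

\begin{defi}
For linear maps $f:\A_1\to C$ and $g:\A_2\to C$, the \emph{bilinear part} $f\cdot g:\A_1\sqcup\A_2\to C$ is the coefficient of $t_1t_2$ in $(t_1f)\odot(t_2g)$, where $t_1,t_2\in\CC$.
\end{defi}

The bilinear part collects the terms of \eqref{eq:coeff} with one list of each colour. Let $w$ be an alternating word of length at least two, with letters $a_1,a_2,\ldots$ in $\A_1$ and $b_1,b_2,\ldots$ in $\A_2$. Then
\begin{equation}
\label{eq:bil}
(f\cdot g)(w)=\sum_{\sigma,\tau}M^w_{\sigma,\tau}\big(f(a_\sigma),g(b_\tau)\big).
\end{equation}
Here $\sigma,\tau$ are permutations, $a_\sigma=a_{\sigma(1)}a_{\sigma(2)}\cdots$, and the bilinear maps $M^w_{\sigma,\tau}$ depend only on the colour pattern of $w$.

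\subsection{Rigidity}

A reconstruction of universal products from their cumulants and cumulant Lie algebras is given in \cite{MS}. We need the following stronger form of rigidity. Its proof is modelled on Lazard's degree-by-degree comparison of formal group laws \cite{Laz}.

\begin{prop}
\label{prop:rigid}
\leavevmode
\begin{enumerate}[label=\roman*)]
\item Two natural products with the same bilinear part are equal.
\item Let $\odot$ be natural and $k\in I$. Suppose that every $M^w_{\sigma,\tau}(p,q)^k$ depends only on $p^k$ and $q^k$. Then $(\varphi_1\odot\varphi_2)^k=\varphi_1^k\odot_k\varphi_2^k$ for a natural product $\odot_k$ of single functionals.
\end{enumerate}
\end{prop}

\begin{proof}
Coefficients of constant colourings are fixed by (N3). Let $\pi$ be a partition of $[n]$ into $m\geq3$ lists. For a non-empty proper subset $S$ of $\pi$, write $M_S=M_{\chi,\pi}$, where $\chi$ gives colour $1$ to the lists in $S$ and colour $2$ to the others. By a \emph{composite} we mean a map obtained by substituting coefficients into some arguments of a coefficient, all of these coefficients having fewer than $m$ arguments. We claim that $M_S$ is an integer combination of composites, by a formula that does not depend on $\odot$.

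Let $\emptyset\neq S\subsetneq S'\subsetneq\pi$. Give the colours $1,2,3$ to $S$, $S'\setminus S$ and $\pi\setminus S'$. On the corresponding free algebras, let $\varphi_i(a_u)=p_u\in C$ for the lists $u\in\pi$ of colour $i$, and let $\varphi_i$ vanish on all other monomials. Expand the outer product in $((\varphi_1\odot\varphi_2)\odot\varphi_3)(a_1\cdots a_n)$ by \eqref{eq:coeff}.

A partition $\pi'$ can contribute only if each of its lists is, as a set, a union of lists of $\pi$. If it has $m$ lists, then (N3) forces $\pi'=\pi$, and its contribution is $M_{S'}((p_u)_u)$. If it has fewer lists, expanding the inner product shows that its contribution is a composite, because $|S'|<m$. The other bracketing gives $M_S((p_u)_u)$ plus composites in the same way. By (N2), $M_{S'}-M_S$ is a combination of the required kind.

Since $m\geq3$, any two non-empty proper subsets of $\pi$ are connected by a chain of inclusions and reverse inclusions among such subsets. Choose distinct lists $u,u'\in\pi$ containing two consecutive integers. Then $M_{\{u,u'\}}=0$ by Lemma~\ref{lem:coeff}, and the claim follows.

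Induction on $m$ now proves i). Under the hypothesis of ii), it shows that the $k$-th coordinate of every coefficient depends only on the $k$-th coordinates of its arguments. Thus $\odot_k$ is well defined, and it inherits (N1)--(N4).
\end{proof}

\subsection{Two consequences of associativity}

The bilinear part is not associative in general, but it satisfies two identities on suitable words. The first is a version of the multiplicativity of highest coefficients used in \cite{Spe,Mur1} and \cite[Thm.~5.3]{GV}.

\begin{lemma}
\label{lem:assoc}
Let $f,g,h$ be $C$-valued linear maps on $\A_1,\A_2,\A_3$, and let $w$ be a word with letters in these algebras. Write $i\sim j$ if some letter from $\A_i$ is adjacent in $w$ to a letter from $\A_j$. Then
\begin{align}
\big((f\cdot g)\cdot h\big)(w)&=\big(f\cdot(g\cdot h)\big)(w)&&\text{if $1\sim2$ and $2\sim3$},\label{eq:A1}\\
\big((f\cdot g-g\cdot f)\cdot h\big)(w)&=\big(f\cdot(g\cdot h)-g\cdot(f\cdot h)\big)(w)&&\text{if $1\sim3$ and $2\sim3$}.\label{eq:A2}
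\end{align}
\end{lemma}

\begin{proof}
Expand the outer product in $((t_1f\odot t_2g)\odot t_3h)(w)$ by \eqref{eq:coeff}, and extract the coefficient of $t_1t_2t_3$. The letters from $\A_3$ must form one list. The remaining letters form either a single list, or one list from $\A_1$ and one from $\A_2$. The first possibility contributes $((f\cdot g)\cdot h)(w)$. Call the second contribution $Q$. It is unchanged when $t_1f\odot t_2g$ is replaced by $t_2g\odot t_1f$, and by Lemma~\ref{lem:coeff} it vanishes if $1\sim2$.

If $2\sim3$, the same argument applied to the other bracketing gives
\[
\big((f\cdot g)\cdot h\big)(w)+Q=\big(f\cdot(g\cdot h)\big)(w),
\]
which proves \eqref{eq:A1}. If also $1\sim3$, then likewise $((g\cdot f)\cdot h)(w)+Q=(g\cdot(f\cdot h))(w)$. Subtracting gives \eqref{eq:A2}.
\end{proof}

\section{Classification of natural products}
\label{sec:class}

\subsection{The list of products}

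\begin{defi}
\label{def:adm}
Let $T\subseteq I$ and $\ell,r:I\to I\cup\{0\}$. The triple $(T,\ell,r)$ is \emph{admissible} if:
\begin{enumerate}[label=(\alph*)]
\item $\ell(j)=\ell(k)$ and $r(j)=r(k)$ whenever $k\in I$ and $j\in\{\ell(k),r(k)\}\setminus\{0\}$;
\item $\ell^{-1}(k)=r^{-1}(k)=\{k\}$ for every $k\in T$.
\end{enumerate}
\end{defi}

\begin{theo}
\label{thm:main}
Let $I$ be finite or countable. Natural products over $I$ are in bijection with admissible triples. The product corresponding to $(T,\ell,r)$ is
\begin{equation}
\label{eq:model}
(\varphi_1\odot\varphi_2)^k=
\begin{cases}
\varphi_1^k\otimes\varphi_2^k,&k\in T,\\[2pt]
\varphi_1^k\cf{\varphi_1^{\ell(k)}}{\varphi_2^{r(k)}}\varphi_2^k,&k\notin T.
\end{cases}
\end{equation}
\end{theo}

We begin with existence. Let $e_T\in C$ be the indicator function of $T$, and define $L,R:C\to C$ by
\begin{equation}
\label{eq:LR}
L(p)^k=p^{\ell(k)},\qquad R(p)^k=p^{r(k)}.
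\end{equation}

\begin{prop}
\label{prop:exist}
For an admissible triple, \eqref{eq:model} is a natural product. For $k\notin T$, it acts on the triples $(\varphi^k,\varphi^{r(k)},\varphi^{\ell(k)})$ as the three-state product. Its bilinear part satisfies
\begin{align}
(f\cdot g)(aba')&=f(aa')\,R(g(b)),\qquad (f\cdot g)(bab')=L(f(a))\,g(bb'),\label{eq:B3}\\
(f\cdot g)(w)&=e_T\,f(a_1a_2\cdots)\,g(b_1b_2\cdots)\qquad\text{for alternating $w$ of length $\geq4$}.\label{eq:B4}
\end{align}
In particular, different triples give different products.
\end{prop}

\begin{proof}
Axioms (N1), (N3) and (N4) are immediate. Let $k\notin T$. By (b), neither $r(k)$ nor $\ell(k)$ lies in $T$. The assertion about triples follows from (a) for non-zero indices, and from \eqref{eq:zero} for the index $0$. Hence (N2) holds, by Remark~\ref{rem:assoc} and associativity of the tensor product.

Formulas \eqref{eq:B3} and \eqref{eq:B4} are clear in the coordinates $k\in T$. For $k\notin T$, use \eqref{eq:cfreeMC}, in which only partitions with monochromatic blocks contribute. Each cumulant equals the corresponding moment plus products of at least two moments. So the bilinear part can only come from the partition into the two colour classes. This partition is crossing in length at least four. In length three, its outer block consists of the two ends, which gives \eqref{eq:B3}.
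\end{proof}

For the converse, fix an arbitrary natural product $\odot$. We will show that its bilinear part has the form \eqref{eq:B3}--\eqref{eq:B4}. An argument ``by symmetry'' is one applied to the opposite product.

\begin{nota}
When using Lemma~\ref{lem:assoc}, we take $\A_1,\A_2,\A_3$ to be free algebras whose generators are called $x,y,z$, respectively, with primes or indices. For $p\in C$ and a monomial $u$, we denote by $p[u]$ the linear map with value $p$ at $u$ and value $0$ at all other monomials.
\end{nota}

\subsection{Words of length three}

\begin{lemma}
\label{lem:three}
There are maps $\ell,r:I\to I\cup\{0\}$ such that \eqref{eq:B3} holds, with $L,R$ as in \eqref{eq:LR}. Moreover, $L\circ L=L$ and $R\circ R=R$.
\end{lemma}

\begin{proof}
By \eqref{eq:bil}, there are bilinear maps $A,\tilde A,B,\tilde B$ such that
\begin{align*}
(f\cdot g)(aba')&=A(f(aa'),g(b))+\tilde A(f(a'a),g(b)),\\
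(f\cdot g)(bab')&=B(g(bb'),f(a))+\tilde B(g(b'b),f(a)).
\end{align*}

Apply \eqref{eq:A1} to $zyxy'z'$, with $f=p[x]$, $g=q[y'y]$ and $h=s[zz']$. On the right-hand side, $g\cdot h$ is evaluated only at $zyy'z'$ and at $y'z'zy$. It vanishes at both, because $g(yy')=0=h(z'z)$. Therefore
\begin{equation}
\label{eq:t1}
B(s,\tilde B(q,p))=0\qquad\text{for all }p,q,s\in C.
\end{equation}

Next apply \eqref{eq:A2} to $zxz'y$, with $f=p[x]$, $g=q[y]$ and $h=s[z'z]$. The left-hand side is zero, since $f\cdot g-g\cdot f$ vanishes at $xy$ and $yx$ by (N4). We have $(g\cdot h)(zz'y)=0$, $(g\cdot h)(z'yz)=B(s,q)$ and $(f\cdot h)(zxz')=\tilde B(s,p)$. Hence
\[
\tilde B(B(s,q),p)=q\,\tilde B(s,p).
\]
Choose $q=\tilde B(s,p)$. By \eqref{eq:t1}, the square of $\tilde B(s,p)$ is zero. As $C$ has no non-zero nilpotent elements, $\tilde B=0$. By symmetry, $\tilde A=0$.

Now \eqref{eq:A1} for $xyzy'$, with $f=p[x]$, $g=q[yy']$ and $h=s[z]$, gives $A(pq,s)=pA(q,s)$. Thus $A(p,s)=pR(s)$, where $R(s):=A(1,s)$. Take $f=1[xx']$ and $h=s[z]$. The word $xyzx'$ with $g=q[y]$, and the word $xyzy'x'$ with $g=1[yy']$, give respectively
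\[
R(q)R(s)=R(qs),\qquad R(1)R(s)=R(R(s)).
\]
So $R$ is multiplicative and $R\circ R=R$.

It remains to see that a non-zero multiplicative linear functional $\mu$ on $C$ is a coordinate. Choose $v\in C$ with pairwise distinct coordinates. The element $v-\mu(v)1$ is not invertible, so it vanishes at exactly one index $j$. Every $p-p^j1$ is a multiple of it, and hence $\mu(p)=p^j$. Applying this to the coordinates of $R$ defines $r$. The assertions on $L$ follow by symmetry.
\end{proof}

\subsection{Longer words}

Call $k\in I$ \emph{fixed} if $\ell(k)=r(k)=k$.

\begin{lemma}
\label{lem:four}
If $k$ is fixed, then the $k$-th component of $\odot$ is either the tensor product or the free product of the $k$-th components. Let $T$ be the set of fixed indices of the first kind. Then \eqref{eq:B4} holds in length four.
\end{lemma}

\begin{proof}
Let $w$ be alternating of length at least three, and let $M=M^w_{\sigma,\tau}$. Put $a_i=y_i$ and $b_j=z_j$, and then replace one letter $a_i$ by $xy_i$ or by $y_ix$. Since $w$ has at least two pairs of adjacent letters, \eqref{eq:A1} applies to the resulting word. Take $f=p[x]$, $g=q[y_\sigma]$ and $h=s[z_\tau]$. By (N4) and Lemma~\ref{lem:three},
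\begin{equation}
\label{eq:insert}
M\big(L^{\varepsilon}(p)\,q,\,s\big)=L^{\eta}(p)\,M(q,s).
\end{equation}
Here $L^0=\id$ and $L^1=L$. The exponent $\varepsilon$ is $0$ if $x$ stands at an end of $a_\sigma$, and $1$ otherwise. The exponent $\eta$ is $0$ if $x$ stands at an end of the whole word, and $1$ otherwise.

Inserting $x$ before $y_{\sigma(1)}$ gives $\varepsilon=0$. Together with the symmetric statement, this yields
\[
M(q,s)=L^\eta(q)\,R^{\eta'}(s)\,M(1,1)\qquad\text{for some }\eta,\eta'\in\{0,1\}.
\]
For fixed $k$, the coordinate $M(q,s)^k$ therefore depends only on $q^k$ and $s^k$. The same is true in length two, by (N4). By Proposition~\ref{prop:rigid} and Theorem~\ref{thm:muraki}, the $k$-th component is one of Muraki's five products. The bilinear parts of the Boolean, monotone and anti-monotone products vanish on at least one of the patterns $aba'$ and $bab'$. So \eqref{eq:B3} leaves only the tensor and free products. In particular, \eqref{eq:B4} holds in all fixed coordinates and in all lengths.

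Now let $w$ have length four. Exactly one of its two ends is a letter $a_i$. The insertions before $y_{\sigma(1)}$ and after $y_{\sigma(2)}$ both have $\varepsilon=0$, and at least one of them has $\eta=1$. Hence $M(pq,s)=L(p)M(q,s)$. There is also an insertion with $\eta=0$, for which \eqref{eq:insert} gives
\[
p\,M(q,s)=M\big(L^\varepsilon(p)q,s\big)=L\big(L^\varepsilon(p)\big)M(q,s)=L(p)\,M(q,s).
\]
Since $p$ is arbitrary, $M(q,s)^k=0$ unless $\ell(k)=k$. By symmetry, it also vanishes unless $r(k)=k$. This proves \eqref{eq:B4} in length four in the remaining coordinates.
\end{proof}

\begin{lemma}
\label{lem:long}
Formula \eqref{eq:B4} holds in every length $n\geq4$.
\end{lemma}

\begin{proof}
Let $n\geq5$, and assume the formula in smaller lengths. Together with (N4) and Lemma~\ref{lem:three}, this has the following consequence.
\begin{itemize}
\item[$(\dagger)$] Let $v$ be a word in two colours with at least two and fewer than $n$ maximal monochromatic runs. Let $v_1,v_2$ be its subwords of each colour, in their original order. Then $(f\cdot g)(v)$ is a bilinear function of $f(v_1)$ and $g(v_2)$.
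\end{itemize}

By symmetry, we may assume that $w$ begins with $a_1$. It then contains $m=\lceil n/2\rceil\geq3$ letters $a_i$. Fix $\sigma$ and $\tau$. The coordinates in $T$ are already known, so it suffices to prove that $M^w_{\sigma,\tau}$ takes values in $e_TC$. Substitute $b_j=z_j$ and
\[
a_{\sigma(1)}=x,\qquad a_{\sigma(2)}=x'y_2,\qquad a_{\sigma(i)}=y_i\quad(3\leq i\leq m).
\]
We make one exception. If $n=5$ and $(\sigma(1),\sigma(2),\sigma(3))=(2,3,1)$, we substitute instead
\[
a_2=y_2,\qquad a_3=y_3x,\qquad a_1=x'.
\]
In both cases \eqref{eq:A1} applies to the resulting word $\widehat w$. Take $f=p[xx']$, $g=1[y_2\cdots y_m]$ and $h=s[z_\tau]$.

Let $\sigma'$ be any permutation. The monochromatic subwords of $a_{\sigma'}$ are $xx'$ and $y_2\cdots y_m$ exactly when $a_{\sigma(i)}$ precedes $a_{\sigma(i+1)}$ for all $i$, that is, when $\sigma'=\sigma$. As $a_{\sigma'}$ has $m+1<n$ letters, $(\dagger)$ gives $(f\cdot g)(a_{\sigma'})=0$ for $\sigma'\neq\sigma$. Also $(f\cdot g)(a_\sigma)=p$ by (N4). Thus
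\begin{equation}
\label{eq:isolate}
M^w_{\sigma,\tau}(p,s)=\big((f\cdot g)\cdot h\big)(\widehat w)=\big(f\cdot(g\cdot h)\big)(\widehat w).
\end{equation}

With respect to $\A_1$ and $\A_2\sqcup\A_3$, the word $\widehat w$ has at most five runs, because only two of its letters lie in $\A_1$. If $n=5$, it begins or ends with one of these two letters, and so it has at most four runs; this is the reason for the exception. Deleting $x$ and $x'$ leaves a word of $n-1$ letters. Hence $(\dagger)$ applies to both products on the right of \eqref{eq:isolate}.

It follows that this side vanishes unless the three monochromatic subwords of $\widehat w$ are $xx'$, $y_2\cdots y_m$ and $z_\tau$, that is, unless $\sigma$ and $\tau$ are identities. In that case $\widehat w=x\,z_1\,x'\,(y_2z_2y_3\cdots)$ has exactly four runs, and the value lies in $e_TC$ by Lemma~\ref{lem:four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
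We have found $(T,\ell,r)$ such that the bilinear part of $\odot$ is given by (N4), \eqref{eq:B3} and \eqref{eq:B4}. By Propositions~\ref{prop:rigid} and~\ref{prop:exist}, it only remains to show that this triple is admissible. Let $f=1[xx']$ and $h=1[zz']$.

Apply \eqref{eq:A2} to $xzyz'x'$ with $g=q[y]$. This gives
\[
e_T\big(R(q)-L(q)\big)=R(L(q))-L(q)R(1).
\]
The left-hand side is zero, because the elements of $T$ are fixed. In a coordinate $k$ with $r(k)\neq0$ we get $q^{\ell(r(k))}=q^{\ell(k)}$ for all $q$, so $\ell(r(k))=\ell(k)$. Moreover $r(r(k))=r(k)$, because $R\circ R=R$. Together with the symmetric statements, this is (a).

Apply \eqref{eq:A1} to $xyzy'z'x'$ with $g=1[yy']$. This gives $e_TR(1)=R(e_T)$. So $r(k)\in T$ implies $k\in T$, and then $r(k)=k$. Together with the symmetric statement, this is (b).
\end{proof}

\subsection{Consequences}

\begin{cor}
\label{cor:count}
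The number $N_d$ of natural products of $d$ functionals satisfies
\[
1+\sum_{d\geq1}N_d\frac{x^d}{d!}=\exp\big(2x+(x^2+3x)e^x\big).
\]
Thus $N_1,\ldots,N_4$ are $5,33,260,2341$. For $d=2$, the products are the $25$ pairs of Muraki's products, together with the c-free, c-monotone, c-anti-monotone and $\beta\gamma$-free products, each with two labellings of the functionals.
\end{cor}

\begin{proof}
Split $I\setminus T$ into the level sets of $(\ell,r)$. An admissible triple then amounts to the set $T$, the possibly empty level set of $(0,0)$, and a partition of the rest of $I$ into blocks $J$, each equipped with an element of $(J\cup\{0\})^2\setminus\{(0,0)\}$. A block of size $n$ has $n^2+2n$ choices, and $\sum_n(n^2+2n)x^n/n!=(x^2+3x)e^x$. The exponential formula gives the series. For $d=2$, the eight choices for the block $J=I$ give the four named products with their two labellings.
\end{proof}

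In particular, the c-monotone product is the only natural product of pairs $(\varphi,\psi)$ whose second component is the monotone product of the $\psi_i$ and whose first component is not a function of the $\varphi_i$ alone. Also, a natural product equals its opposite exactly when $\ell=r$. Symmetric natural products are therefore assembled from tensor, Boolean, free and c-free products only.

A functional on a $*$-algebra is a \emph{restricted state} if its unital extension to the unitization is positive. A universal product is \emph{positive} if it sends families of restricted states to families of restricted states. For one functional, the following is the theorem of \cite{Mur2}.

\begin{cor}
\label{cor:positive}
A universal product over $I$ is positive if and only if it is natural. Hence \eqref{eq:model} lists all positive universal products.
\end{cor}

\begin{proof}
Tensor products and c-free products of states are states \cite{BS,BLS}, and $0$ is a restricted state. So the products \eqref{eq:model} are positive.

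Conversely, let $\odot$ be positive. By Lemma~\ref{lem:coeff}, $(\varphi_1\odot\varphi_2)(ab)=M(\varphi_1(a),\varphi_2(b))$ for a bilinear map $M$. Take $\A_1=\A_2=C$, $\varphi_i=\id$, $a=p$ and $b=q$. Let $\phi$ be the unital extension of $(\varphi_1\odot\varphi_2)^k$, which is a state. By (N3), $u=a-p^k$ satisfies $\phi(uu^*)=0$. The Cauchy--Schwarz inequality gives $\phi(ub)=0$, that is, $M(p,q)^k=p^kq^k$. The word $ba$ is treated in the same way, so (N4) holds.
\end{proof}

\begin{rem}
One cannot drop both (N4) and positivity. For any associative bilinear product $\circ$ on $\CC^d$, the Boolean rule $a_1b_1a_2\cdots\mapsto\varphi_1(a_1)\circ\varphi_2(b_1)\circ\varphi_1(a_2)\circ\cdots$ satisfies (N1)--(N3). A classification under these three axioms alone would thus contain that of all $d$-dimensional associative algebras.
\end{rem}

\section{Cumulants of natural products as infinitesimal characters}
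\label{sec:cum}

We can now compute the cumulants of any natural product $\odot$. Let $(T,\ell,r)$ be its triple and $\varphi:\A\to C$ a linear map. If $k\in T$, the function in Definition~\ref{def:cum} is
\[
\sum_\pi N(N-1)\cdots(N-|\pi|+1)\prod_{B\in\pi}\varphi^k(a_B),
\]
summed over all set partitions of $[n]$, with blocks in increasing order. Its linear coefficient is the classical cumulant.

From now on let $k\notin T$. Take $V=\A$, and let $\Phi,\Psi,\Lambda$ be the characters of $\varphi^k,\varphi^{r(k)},\varphi^{\ell(k)}$ along the identity. Let $\PP_\Phi,\PP_\Psi,\PP_\Lambda\in\g$ be the infinitesimal characters whose values on words are the cumulants $c_n^k,c_n^{r(k)},c_n^{\ell(k)}$, where $c^0_n=0$.

\begin{theo}
\label{thm:cum}
Let $\Gamma=\Psi*\Lambda^{*-1}$ and $\gamma=\log^*\Gamma$. Then $\gamma=\PP_\Psi-\PP_\Lambda$, and for each $Y\in\{\Phi,\Psi,\Lambda\}$,
\[
\K(Y,\Lambda)=W_\gamma(\PP_Y),\qquad \K(Y,\Psi)=W_{-\gamma}(\PP_Y).
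\]
\end{theo}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:exist}, the characters of the three components of $\varphi^{\odot N}$ along $a\mapsto N.a$ form the $N$-th power $(\Phi_N,\Psi_N,\Lambda_N)$ of $(\Phi,\Psi,\Lambda)$ for $\leftthreetimes$. Apply Theorem~\ref{thm:conv} to $(Y,\Psi,\Lambda)$ and use \eqref{eq:magnus}. This gives
\begin{equation}
\label{eq:power}
\K(Y_N,\Lambda_N)=\sum_{j=0}^{N-1}\theta_\Gamma^{\,j}\,\K(Y,\Lambda)=\frac{e^{ND_\gamma}-\id}{D_\gamma}\,\Omega_\gamma\big(\K(Y,\Lambda)\big).
\end{equation}
On each word, this is a polynomial in $N$ without constant term. That applies in particular to $\kappa(\Lambda_N)$. By \eqref{eq:cfreeMC}, $Y_N(w)$ is therefore a polynomial in $N$, and only the one-block partition contributes to its linear coefficient. Hence $\PP_Y=\Omega_\gamma(\K(Y,\Lambda))$, which is the first identity.

The second follows from it, since
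\[
\K(Y,\Psi)=\theta_\Gamma^{-1}\K(Y,\Lambda)=e^{-D_\gamma}W_\gamma(\PP_Y)=W_{-\gamma}(\PP_Y).
\]
Finally, \eqref{eq:cocycle} applied to $\Psi=\Gamma*\Lambda$ gives
\begin{equation}
\label{eq:betaGamma}
\beta(\Gamma)=\K(\Psi,\Lambda)-\kappa(\Lambda).
\end{equation}
The left-hand side is $W_\gamma(\gamma)$ by \eqref{eq:magnus}, and the right-hand side is $W_\gamma(\PP_\Psi-\PP_\Lambda)$. Since $W_\gamma$ is invertible, $\gamma=\PP_\Psi-\PP_\Lambda$.
\end{proof}

Evaluating on words gives explicit relations with the c-free cumulants in both directions, and a formula for all convolution powers.

\begin{theo}
\label{thm:comb}
Put $\delta=\K(\Psi,\Lambda)-\kappa(\Lambda)$. For $Y\in\{\Phi,\Psi,\Lambda\}$ and any word $w$ of length $n$,
\begin{align}
\K(Y,\Lambda)(w)&=\sum_{\pi\in\NCirr(n)}\frac{1}{t(\pi)!}\,\big\langle\PP_Y,\ \PP_\Psi-\PP_\Lambda\big\rangle_\pi(w),\label{eq:c1}\\
\K(Y,\Psi)(w)&=\sum_{\pi\in\NCirr(n)}\frac{1}{t(\pi)!}\,\big\langle\PP_Y,\ \PP_\Lambda-\PP_\Psi\big\rangle_\pi(w),\label{eq:c2}\\
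\K(Y_N,\Lambda_N)(w)&=\sum_{\pi\in\NCirr(n)}o_\pi(N)\,\big\langle\K(Y,\Lambda),\ \delta\big\rangle_\pi(w),\label{eq:c3}\\
\PP_Y(w)&=\sum_{\pi\in\NCirr(n)}\omega(\pi)\,\big\langle\K(Y,\Lambda),\ \delta\big\rangle_\pi(w).\label{eq:c4}
\end{align}
\end{theo}

\begin{proof}
The first two formulas combine Theorem~\ref{thm:cum} with \eqref{eq:W}. The last is the coefficient of $N$ in \eqref{eq:c3}. In view of \eqref{eq:power}, it remains to show that $S_N=\sum_{j=0}^{N-1}\theta_\Gamma^{\,j}$ satisfies
\[
S_N(\alpha)(w)=\sum_{\pi\in\NCirr(n)}o_\pi(N)\langle\alpha,\delta\rangle_\pi(w)\qquad\text{for all }\alpha\in\g.
\]

Both sides vanish for $N=0$. Assume the formula for $N$. By \eqref{eq:cocycle} and \eqref{eq:betaGamma}, we have $\beta(\Gamma^{*N})=S_N(\delta)$. The number $o_\pi(N)$ is multiplicative over the irreducible components of $\pi$, so the Boolean moment-cumulant formula gives
\[
\Gamma^{*N}(w)=\sum_{\pi\in\NC(n)}o_\pi(N)\prod_{B\in\pi}\delta(w_B).
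\]
Substituting this into \eqref{eq:theta}, and setting $o_\emptyset=1$, we find
\[
\theta_\Gamma^{\,N}(\alpha)(w)=\sum_{\pi\in\NCirr(n)}o_{\pi\setminus\{\pi_1\}}(N)\langle\alpha,\delta\rangle_\pi(w).
\]
Distinguishing whether or not $\pi_1$ is sent to $1$ shows that $o_\pi(N+1)=o_{\pi\setminus\{\pi_1\}}(N)+o_\pi(N)$. This completes the induction.
\end{proof}

\begin{rem}
If $\ell(k)=0$, then $\Lambda=\epsilon$, $\K(\Phi,\Lambda)=\beta(\Phi)$, and $\gamma$ gives the monotone cumulants of $\Psi$. Theorem~\ref{thm:cum} then reduces to \eqref{eq:CEF}, that is, to \cite[Thm.~4.6 and Prop.~6.1]{CEF}, and \eqref{eq:c2} reduces to \cite[Thm.~6.2]{CEF}. If moreover $r(k)=k$, then \eqref{eq:c4} is the formula of \cite{CEFPP} for monotone cumulants in terms of Boolean ones. If instead $\ell(k)=r(k)$, then $\gamma=0$ and $\PP_\Phi$ gives the c-free cumulants.
\end{rem}

\end{document}
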